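\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{goal}{Goal}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathrm U}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\KU}{\mathit{KU}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\MSc}{\mathit{MT}\mathrm{Spin}^c}
\newcommand{\FI}{\mathit{F2I}}
\newcommand{\h}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
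\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title{The complex Bott spiral grows exponentially on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Free-to-interacting maps predict which free fermion phases remain distinct when interactions are allowed. The predictions rest on an unproved identification of lattice phases with invertible field theories. Without that assumption, we prove lower bounds for insulators with symmetry $\U_1\times\Gamma$, for every finite group $\Gamma$, in every even dimension $d$, and for arbitrarily strong short-range interactions. If two insulators lie in the same interacting phase, their $K$-theory classes agree $p$-locally on the skeleton of $B\Gamma$ of dimension $d+2-\lceil d/p\rceil$. For $p\ge d/2+2$ they agree on the full $(d+2)$-skeleton, as field theory predicts. In particular, trivializing the generator of class $\mathrm A'$ in the complex Bott spiral takes at least $2^{\lfloor d/4\rfloor+1}$ copies. The predicted number is $2^{d/2+1}$, so we establish exponential growth but not its exact rate. The proof places an interacting evolution on immersed manifolds and then applies Segal's splitting of the stable homotopy of $\CP^\infty$.
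\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background and motivation}

Gapped phases of free fermions are classified by $K$-theory \cite{Kit}. Fidkowski--Kitaev \cite{FK} found that interactions can identify phases which $K$-theory separates, and it is a basic problem to decide when this happens. Freed--Hopkins \cite{FH} propose an answer. They model interacting phases by invertible field theories, and the passage from free to interacting phases by the Anderson dual of the Atiyah--Bott--Shapiro orientation. Debray--Krulewski--Stehouwer \cite{DKS} extend this \emph{free-to-interacting map} to more symmetry types and compute it in all dimensions.

These computations become statements about lattice systems only through an ansatz. One half of the ansatz says that a free phase with nonzero image cannot be trivialized by any symmetric interaction. To prove it, one needs an obstruction that applies to every deformation, including those with no field-theoretic description.

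Rigorous obstructions are known in several cases. For finite symmetry groups there are indices in dimension one, due to Bourne--Ogata \cite{BO}, and in dimension two, due to Ogata \cite{Oga}. Sopenko \cite{Sop} detects the Chern number of a two-dimensional superconductor modulo $48$ by permuting copies of it. For Lie groups, Kapustin--Sopenko \cite{KS} construct real-valued invariants in all even dimensions; these do not see torsion. Kubota \cite{Kub} and Jones--Sopenko--Thorngren \cite{JST} construct versions of Kitaev's spectrum of invertible phases, but its homotopy groups in the relevant degrees are unknown. We know of no earlier lower bound for torsion phases that grows exponentially with the dimension.

\subsection*{The Bott spiral}

Such growth is what Queiroz--Khalaf--Stern \cite{QKS} predict. In the families they study, the free classification is $\Z$, and the number of copies needed to reach the trivial interacting phase roughly doubles every two dimensions. This is the \emph{Bott spiral}, and \cite{DKS} recovers it from the free-to-interacting map.

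The even-dimensional members of the complex spiral lie in class $\mathrm A'$. The generator has Bloch Hamiltonian $h\oplus(-h)$, where $h$ is a Chern insulator of strong index $1$. Its unitary symmetries are charge conservation and the group $\Z/2$ acting by opposite signs on the two summands. Both \cite{QKS} and \cite{DKS} find that its interacting order in dimension $d$ is $2^{d/2+1}$.

\begin{goal}
Prove, directly for lattice systems and in all dimensions, that the distinctions drawn by the free-to-interacting map survive interactions.
\end{goal}

\subsection*{Main results}

Let $d\ge2$ be even and let $\Gamma$ be a finite group. A band insulator $P$ on $\Z^d$ with on-site symmetry $\U_1\times\Gamma$, where $\U_1$ is particle number, has a strong index $V(P)$ in the representation ring $R(\Gamma)$. We call two states \emph{equivalent} if, after adding unentangled ancillas, they are related by the finite-time evolution of a symmetric Hamiltonian with rapidly decaying interactions. The interactions may be strong and need not be translation invariant. See \S\ref{s:phases} for the definitions.

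A virtual representation $V$ defines a class in $K^0(B\Gamma)$. The free-to-interacting map $\FI_d$ kills $V$ whenever this class vanishes on the $(d+2)$-skeleton of $B\Gamma$ (Lemma~\ref{l:f2i}). For a prime $p$, set
\[
m_p(d)\coloneqq\begin{cases} d+2-\lceil d/p\rceil, & p<d/2+2,\\ d+2, & p\ge d/2+2.\end{cases}
\]

\begin{thmA}
Let $P$ and $P'$ be insulators on $\Z^d$ with symmetry $\U_1\times\Gamma$ whose ground states are equivalent, and let $V=V(P)-V(P')$. Then $\dim V=0$, and for every prime $p$ the class of $V$ vanishes in $K^0(B\Gamma^{(m)})\otimes\Z_{(p)}$, where $B\Gamma^{(m)}$ is the skeleton of dimension $m=m_p(d)$.
\end{thmA}

The first consequence is that the spiral does grow exponentially.

\begin{corB}
If $N$ copies of the class $\mathrm A'$ generator in dimension $d$ are equivalent to a product state, then $2^{\lfloor d/4\rfloor+1}$ divides $N$. This holds even if the interactions preserve only the unitary symmetries.
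\end{corB}

The second consequence proves the nontriviality half of the ansatz for these symmetry types, in two weakened forms.

\begin{corC}
Let $V\in R(\Gamma)$.
\begin{enumerate}
\item If two equivalent insulators in dimension $d$ have strong indices differing by $V$, then $\FI_d(V)$ is torsion, and every prime factor of its order is at most $d/2+1$. If $|\Gamma|$ is coprime to $(d/2+1)!$, then $\FI_d(V)=0$.
\item If $\FI_d(V)\ne0$, then in every even dimension $d'\ge2d$, insulators whose strong indices differ by $V$ are inequivalent.
\end{enumerate}
\end{corC}

These results fall short of the Goal in two ways. At small primes we reach only a fraction $1-1/p$ of the predicted range, so the bound in Corollary~B is about the square root of the predicted order. Also, we use charge conservation and make no use of antiunitary symmetries, so we say nothing about the odd-dimensional members of the complex spiral or about the real spirals. We prove no upper bounds.

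The difficulty is that the field-theoretic invariants are computed on curved manifolds such as $\RP^{d+1}$, whereas a lattice interaction has no rotation symmetry and cannot be placed on them. It can be pulled back to any manifold immersed in $\R^d$. This is Kirby's torus trick \cite{Kir}, which Hastings \cite{Has} introduced into the study of quantum phases. Applying it in families, we show that the restriction of the free-to-interacting map to \emph{framed} manifolds is an obstruction on the lattice (Theorem~\ref{t:framed}). That framed invariants should exist is suggested by Kitaev's spectrum \cite{Kub,JST}; our proof is direct and does not use it.

Charge conservation makes this obstruction much stronger, because it lets us twist by a line bundle. By a theorem of Segal \cite{SegCP}, line bundles and stable maps generate all of the reduced $K$-theory of a connected space. Framed manifolds with line bundles therefore represent any $K$-homology class whose Spanier--Whitehead dual comes from a space. The number $m_p(d)$ records the range in which we can arrange this.

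\subsection*{Outline}

In \S\ref{s:phases} we define lattice phases and make two reductions. In \S\ref{s:backgrounds} we represent stable maps to $BG$ by families of immersed manifolds, and we recall a lattice index formula. The many-body argument is in \S\ref{s:framed}. In \S\ref{s:stable} we carry out the homotopy theory and prove the results above.

\section{Lattice phases and the free-to-interacting map}\label{s:phases}

\subsection{Interacting phases}

Let $G$ be a compact group and $\h$ a finite-dimensional unitary representation. Let $\cA$ be the CAR algebra of $\ell^2(\Z^d)\otimes\h$, and $\cA_X$ the subalgebra supported on $X\subset\Z^d$. The group $G$ acts on-site. We use the $\ell^\infty$ metric on $\Z^d$ and write $B_r(x)$ for its balls.

\begin{defn}
A \emph{generator} is a family of even self-adjoint elements $\Phi_t(X)\in\cA_X$, indexed by finite sets $X$ and times $t\in[0,T]$. We require continuity in $t$ away from finitely many times, with one-sided limits there, and
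\begin{equation}\label{e:norms}
\sup_{t,x}\sum_{X\ni x}(1+\diam X)^k\|\Phi_t(X)\|<\infty\qquad\text{for all }k.
\end{equation}
It is \emph{symmetric} if every term is $G$-invariant. Its \emph{reverse} is $t\mapsto-\Phi_{T-t}$.
\end{defn}

A generator determines Heisenberg evolutions $\alpha_{s,t}\in\operatorname{Aut}(\cA)$. We say it \emph{takes} a state $\omega$ to $\omega\circ\alpha_{0,T}$. Generators can be concatenated, and the reverse generates the inverse evolution. We need the following Lieb--Robinson bound. Here $\mathbb E_X\colon\cA\to\cA_X$ is the trace-preserving conditional expectation, which preserves parity.

\begin{lem}[{\cite[Lemma 2.10]{BTW}}]\label{l:LR}
For every $k$ there is a constant $c_k$ such that, for all $s,t,x,r$ and $A\in\cA_{\{x\}}$,
\[
\|\alpha_{s,t}(A)-\mathbb E_{B_r(x)}\alpha_{s,t}(A)\|\le c_k(1+r)^{-k}\|A\|.
\]
The constants can be chosen uniformly over generators on $\cA$ with the same $T$, the same discontinuities, and common bounds in \eqref{e:norms}.
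\end{lem}

An \emph{invariant product state} is given by a unit vector in the Fock space of each site which spans a line preserved by $G$ and by fermion parity. The vectors may depend on the site. An example is the \emph{empty state}.

\begin{defn}\label{d:equiv}
Two states are \emph{$G$-equivalent} if, after stacking each with an invariant product state, a symmetric generator takes one to the other. The added modes may carry any finite-dimensional representation of $G$. A state is \emph{$G$-trivial} if it is $G$-equivalent to an invariant product state.
\end{defn}

\begin{rem}
The ground states along a differentiable path of gapped Hamiltonians are related by the spectral flow \cite[Theorem 3.2]{BTW}, which has a symmetric generator when the Hamiltonians are symmetric. Our results therefore also obstruct gapped paths. Spin ancillas are allowed too, since a spin carrying a representation $W$ embeds in the even Fock space of $W\oplus\C$.
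\end{rem}

\subsection{Insulators}

An \emph{insulator} is a smooth map $P$ from the Brillouin torus $\T^d$ to the $G$-invariant orthogonal projections of $\h$. We also write $P$ for the corresponding projection on $\ell^2(\Z^d)\otimes\h$, whose kernel decays faster than any power. Its \emph{ground state} $\psi_P$ is the quasi-free state in which the range of $P$ is filled.

Let $t_1,\dots,t_d$ be the standard generators of $K^1(\T^d)$, and let $t_S$ be their product over $S\subset\{1,\dots,d\}$. Then
\begin{equation}\label{e:kunneth}
[P]=\sum_{|S|\text{ even}}\nu_S\,t_S\in K_G^0(\T^d),\qquad \nu_S\in R(G).
\end{equation}
The \emph{strong index} $\nu(P)$ is the coefficient of $t_1\cdots t_d$. It is additive, and $\nu(1-P)=-\nu(P)$.

An insulator \emph{with symmetry $\U_1\times\Gamma$} is one for $G=\U_1\times\Gamma$ in which $\U_1$ acts on $\h$ by its defining character $L$. Then $\nu(P)=V(P)\otimes L$ with $V(P)\in R(\Gamma)$. Ancillas may still have any charge.

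\begin{exm}\label{x:Aprime}
The class $\mathrm A'$ generator is $P_h\oplus(1-P_h)$, where $P_h$ has strong index $1$ and $\Gamma=\Z/2$ acts on the second summand by the sign character $\sigma$. Thus $V=1-\sigma$.
\end{exm}

\subsection{Two reductions}

For a projection $P$, put
\begin{equation}\label{e:u}
u_P\coloneqq\begin{pmatrix}P&-(1-P)\\1-P&P\end{pmatrix}=\exp\Bigl(\frac\pi2(1-P)\otimes\begin{pmatrix}0&-1\\1&0\end{pmatrix}\Bigr),\qquad e\coloneqq\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{equation}
Then $u_Peu_P^*=P\oplus(1-P)$. If $P$ is an insulator, second quantizing the exponent gives a symmetric quadratic generator which takes the product state $\psi_e$ to $\psi_{P\oplus(1-P)}$. This proves the first reduction.

\begin{lem}\label{l:diff}
If $\psi_P$ and $\psi_{P'}$ are $G$-equivalent, then $\psi_{P\oplus(1-P')}$ is $G$-trivial. Its strong index is $\nu(P)-\nu(P')$.
\end{lem}

\begin{lem}\label{l:empty}
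Let $G$ be finite and let $\psi_P$ be $G$-trivial. After enlarging $\h$ and extending $P$ by zero, some symmetric generator takes the empty state to $\psi_P$.
\end{lem}

\begin{proof}
It suffices to take any invariant product state, stacked with empty ancillas, to the empty state. Give each site a left and a right register. Each register is the Fock space of $\C\oplus\bigoplus_\chi\C_\chi$, where $\chi$ runs over the one-dimensional characters of $G$. It contains a unit vector with any prescribed character of $G\times\Z/2$, the second factor being fermion parity. Two unit vectors with the same character differ by the exponential of an invariant even operator.

Consider one line of sites parallel to the first axis, and let $\chi_n$ be the character of the vector at its $n$th site. Choose characters $\kappa_n$ with $\kappa_n=\kappa_{n-1}\chi_n$. An on-site gate empties the original modes at $n$ and leaves vectors of characters $\kappa_{n-1}^{-1}$ and $\kappa_n$ in the left and right registers. A gate on each bond then empties the right register at $n$ together with the left register at $n+1$. Do this on all lines at once.
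\end{proof}

\subsection{The free-to-interacting map}

For the symmetry $\U_1\times\Gamma$, the construction of \cite{FH,DKS} gives
\[
\FI_d\colon R(\Gamma)\longrightarrow K^0(B\Gamma)\cong(I_\Z\KU)^{d+2}(B\Gamma)\longrightarrow(I_\Z\MSc)^{d+2}(B\Gamma).
\]
The isomorphism is Bott periodicity followed by Anderson self-duality. The last map is dual to the orientation $\MSc\to\KU$.

\begin{lem}\label{l:f2i}
If $V$ vanishes in $K^0(B\Gamma^{(d+2)})$, then $\FI_d(V)=0$.
\end{lem}

\begin{proof}
The class of $V$ is pulled back from $B\Gamma/B\Gamma^{(d+2)}$, whose cells have dimension at least $d+3$. Since $\MSc$ is connective, $I_\Z\MSc$ has no positive homotopy groups. Its cohomology of this quotient therefore vanishes in degree $d+2$.
\end{proof}

\section{Immersed backgrounds}\label{s:backgrounds}

In this section and the next, $G$ is finite and $B$ is a finite connected based complex. We write $K_c$ for compactly supported $K$-theory.

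\subsection{Backgrounds and their pushforwards}

\begin{defn}
A \emph{background} over $B$ consists of a locally compact metrizable space $E$, a local homeomorphism $\pi\colon E\to\R^d\times B$, and a principal $G$-bundle $Q\to E$ trivialized outside a compact set.
\end{defn}

The fiber of $E$ over $b\in B$ is a manifold immersed in $\R^d$ and carrying a flat bundle. Its topology may change with $b$. Each $W\in R(G)$ determines a class
\[
W_Q\coloneqq[Q\times_GW]-\dim W\in K^0_c(E).
\]

Let $C\subset E$ be compact. Choose finitely many real functions $\varphi_i\in C_c(E)$, $i\in I$, each supported in an open set on which $\pi$ is injective, with $\sum\varphi_i^2=1$ on $C$. Put $v(y)\coloneqq(\varphi_i(y))_i\in\C^I$. The vectors $v(y)$, for $y\in C$ in one fiber of $\pi$, are orthonormal.

Let $\delta$ be a continuous projection-valued function on $E\times\T^d$ which equals a constant $e$ off $C\times\T^d$. Then
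\begin{equation}\label{e:push}
(\pi_!\delta)(z,k)\coloneqq1\otimes e+\sum_{y\in\pi^{-1}(z)}v(y)v(y)^*\otimes(\delta(y,k)-e)
\end{equation}
is a continuous projection-valued function on $\R^d\times B\times\T^d$. This formula takes the Whitney sum over sheets. It defines the direct image $\pi_!$ in $K^0_c$, with or without the factor $\T^d$, and $\pi_!$ commutes with external products by $K^0(\T^d)$.

\subsection{Stable maps are backgrounds}

\begin{prop}\label{p:etale}
For every stable map $f\colon S^d\wedge B\to BG$ there is a background over $B$ such that, for all $W\in R(G)$,
\[
\pi_!W_Q=f^*([W]-\dim W)\quad\text{in }\widetilde K^0(S^d\wedge B)\subset K_c^0(\R^d\times B).
\]
\end{prop}

\begin{proof}
For a finite connected skeleton $X$ of $BG$ and large $n$, $f$ is represented by a based map to $\Omega^n\Sigma^nX$. By May \cite{May} and Segal \cite{SegConf}, $\Omega^n\Sigma^nX$ is weakly equivalent to the space of finite configurations in $\R^n$ with labels in $X$, where points labeled by the basepoint are deleted. So we may represent $f$ by a continuous family $F(z)$ of such configurations, empty at the basepoint. The infinite loop structure of $BU$ is Whitney sum \cite{SegCat}. Hence $f^*([W]-\dim W)$ is obtained by summing the class $[W]-\dim W$ over the labels of $F(z)$.

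Let $E$ be the space of triples $(z,q,\xi)$ such that $(q,\xi)$ is a labeled point of $F(z)$ with $\xi\ne*$. Let $\pi(z,q,\xi)=z$, which lies in $\R^d\times B$. Given such a triple, choose a small neighborhood $O$ of $(q,\xi)$ whose closure misses $\R^n\times\{*\}$ and the other points of $F(z)$. The configurations with exactly one point in $\overline O$, that point lying in $O$, form an open set, and on this set the point varies continuously. So $\pi$ is a local homeomorphism.

Let $N$ be a contractible open neighborhood of $*\in X$. For $z'$ near $z$, every point of $F(z')$ either is near a point of $F(z)$ or has its label in $N$. Hence the triples with $\xi\notin N$ form a compact set. Let $Q$ be the pullback of $EG$ along the label, trivialized where $\xi\in N$. The sum over labels is then \eqref{e:push}.
\end{proof}

\subsection{A lattice index formula}

Let $g(x,b,k)$ be a continuous compactly supported matrix function on $\R^d\times B\times\T^d$, all of whose $k$-derivatives are continuous. Let $\hat g(x,b;n)$ be its Fourier coefficients in $k$. For $\lambda>0$, let $\Op_\lambda(g)_b$ be the finite-rank operator on $\Z^d$ with kernel
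\[
(x,x')\longmapsto\hat g(x/\lambda,b;x-x').
\]
By uniform continuity and Schur's test, $\Op_\lambda$ preserves products and adjoints up to errors that tend to zero in norm as $\lambda\to\infty$. It is thus an asymptotic morphism in the sense of Connes--Higson \cite{CH}, and it induces
\[
\ind\colon K_c^0(\R^d\times B\times\T^d)\longrightarrow K^0(B).
\]
Concretely, let $g$ be a projection equal to a constant $e$ outside a compact set. Let $D_b$ be a continuous family of projections with $D_b-e$ compact and uniformly close to $\Op_\lambda(g-e)_b$, for some large $\lambda$. Then $\ind([g]-[e])=[D]-[e]$.

The next formula is a special case of the lattice index theorem; compare Yamashita \cite{Yam}. Let $\beta$ generate $K^0_c(\R^d)$.

\begin{lem}\label{l:index}
For $\zeta\in K^0(B)$, the class $\ind(\beta\times\zeta\times t_S)$ is $\pm\zeta$ if $S=\{1,\dots,d\}$ and is zero otherwise.
\end{lem}

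\begin{proof}
The asymptotic morphism is the tensor product of the identity of $C(B)$ and $d$ copies of the one-dimensional morphism. Up to sign, $\beta\times t_S$ is a product of $d$ classes on $\R\times\T$. The $i$th class generates $K_c^0(\R\times\T)\cong\Z$ if $i\in S$. Otherwise it lies in $K_c^1(\R\times\T)$, which maps to $K^1(\mathrm{pt})=0$. So it suffices to find a class of index $\pm1$ on $\R\times\T$.

Let $\theta(x)$ be continuous, compactly supported, and equal to $\pi/2$ near $0$. Take the projection onto $(\cos\theta,e^{ik}\sin\theta)$ for $x\le0$ and onto $(\cos\theta,\sin\theta)$ for $x\ge0$. Fix the Fourier convention so that $e^{ik}$ shifts to the left, and write $\theta_x=\theta(x/\lambda)$. The quantization is close to the projection onto the span of the orthonormal vectors
\[
(\cos\theta_x|x\rangle,\ \sin\theta_x|x-1\rangle)\ \ (x\le0),\qquad(\cos\theta_x|x\rangle,\ \sin\theta_x|x\rangle)\ \ (x>0),\qquad(0,|0\rangle).
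\]
There is one vector for each site and one more, so the index is $1$.
\end{proof}

\section{Interactions preserve the framed invariant}\label{s:framed}

\begin{thm}\label{t:framed}
Let $G$ be finite, and let $P$ be an insulator with strong index $\nu$ whose ground state is $G$-trivial. Let $B=S^1\cup_nD^2$ be a Moore space. Then $f^*(\nu-\dim\nu)=0$ in $\widetilde K^0(S^d\wedge B)$ for every stable map $f\colon S^d\wedge B\to BG$.
\end{thm}

We will use the trivializing evolution to build a continuous family of many-body vectors over $B$. Each will be close to a Slater determinant, and the determinant line bundle will have first Chern class $\pm f^*(\nu-\dim\nu)$.

\subsection{Nearly Gaussian families}

\begin{lem}\label{l:slater}
Let $\cK$ be a finite-dimensional Hilbert space, and let $\Omega_b\in\Lambda^*\cK$ be unit vectors depending continuously on $b\in B$. Suppose their one-particle density matrices $R_b$ satisfy $\Tr(R_b-R_b^2)<1/4$. Then the spectral projections $D_b$ of $R_b$ for $(1/2,1]$ are continuous in $b$, they satisfy $\|R_b-D_b\|\le2\Tr(R_b-R_b^2)$, and the determinant line bundle of $\operatorname{im}D$ is trivial.
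\end{lem}

\begin{proof}
The eigenvalues $r_i$ of $R_b$ lie in $[0,1]$, and by hypothesis none equals $1/2$. This gives continuity. We also have
\[
\sum_i\min(r_i,1-r_i)\le2\sum_ir_i(1-r_i)<1/2,
\]
which gives the norm bound. The left side is the expectation in $\Omega_b$ of the number of particles in $\ker D_b$ plus the number of holes in $\operatorname{im}D_b$. That operator has nonnegative integer spectrum, and its kernel is the line $\Lambda^{\mathrm{top}}\operatorname{im}D_b$. The orthogonal projection of $\Omega_b$ to this line is therefore a nowhere vanishing section.
\end{proof}

\subsection{Placing the evolution on a background}\label{ss:place}

By Lemma~\ref{l:empty}, we may assume that a symmetric generator $\Phi$ takes the empty state to $\psi_P$. Choose a background $(E,\pi,Q)$ for $f$ as in Proposition~\ref{p:etale}.

Using a partition of unity, embed $Q\times_G\h$ isometrically in a trivial bundle $E\times\C^M$. Do this so that, outside a compact set $K$, the embedding is a fixed inclusion $\iota_0\colon\h\to\C^M$ in the given trivialization. Each $q\in Q_y$ then determines an isometry $\iota_q\colon\h\to\C^M$, with $\iota_{qg}=\iota_qg$. Put
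\[
p(y,k)\coloneqq\iota_qP(k)\iota_q^*,\qquad p_0(k)\coloneqq\iota_0P(k)\iota_0^*,\qquad u\coloneqq u_{p_0}.
\]
The projection $p(y,k)$ does not depend on $q$. Define a projection on $\C^M\oplus\C^M$ by
\[
\delta(y,k)\coloneqq u(k)^*\bigl(p(y,k)\oplus(1-p_0(k))\bigr)u(k).
\]
It equals $e$ for $y\notin K$. This is the usual difference construction for the pair $(p,p_0)$, so $[\delta]-[e]=\sum_S(\nu_S)_Q\times t_S$ by \eqref{e:kunneth}. Proposition~\ref{p:etale} and Lemma~\ref{l:index} give
\begin{equation}\label{e:class}
\beta\times\ind\bigl([\pi_!\delta]-[1\otimes e]\bigr)=\pm f^*(\nu-\dim\nu).
\end{equation}

\subsubsection*{Sites and charts}
Choose a continuous compactly supported $\chi\colon E\to[0,1]$ equal to $1$ near $K$. Choose a compact neighborhood $C$ of $\supp\chi$, and a function $v$ for $C$ as in \eqref{e:push}. All of these data are fixed, while $\lambda$ will be large. Put $r\coloneqq\sqrt\lambda$. We call a quantity \emph{negligible} if it is $O(\lambda^{-k})$ for every $k$, uniformly in $b$ and in all sites involved.

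The \emph{sites} over $b$ are
\[
S_b\coloneqq C\cap\pi^{-1}(\lambda^{-1}\Z^d\times\{b\}).
\]
There are $O(\lambda^d)$ of them. A site $y$ has a position $x(y)\in\Z^d$, defined by $\pi(y)=(x(y)/\lambda,b)$, and carries the modes $\C^M\oplus\C^M$.

By compactness there is $\eta>0$ with the following property. Through each $y\in C$ passes a unique continuous section of $\pi$ over the cube of radius $\eta$ about $\pi(y)$ in $\R^d\times\{b\}$, and this section depends continuously on $y$. For $\rho\le20r$ and $\lambda$ large, it lifts $B_\rho(x(y))$ to a set $B_\rho(y)\subset E$. These charts agree on overlaps. Let $\square_y$ be the lift of the solid cube of radius $10r/\lambda$. Since $r/\lambda\to0$, for large $\lambda$ every site satisfies both of the following:
\begin{enumerate}
\item[(a)] either $\square_y\subset C$, or $\square_y$ misses $\supp\chi$;
\item[(b)] either $\chi=1$ on $\square_y$, or $\square_y$ misses $K$.
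\end{enumerate}

\subsubsection*{The Hamiltonian}
Let $X\subset\Z^d$ have diameter at most $r$. Let $y\in S_b\cap\supp\chi$ lie over the lexicographically first point of $X$. The chart at $y$ lifts $X$ to a subset of $S_b$, and we lift three kinds of operators along it.
\begin{itemize}
\item Let $\Theta$ be the quadratic generator of $u$ from \eqref{e:u}. Lift $\Theta(X)$ using the chart alone.
\item Lift $\Phi_t(X)$ to the first summand $\C^M$, using $\iota_0$ at every site.
\item Choose a continuous section $q$ of $Q$ over $\square_y$. Lift $\Phi_t(X)$ to the first summand $\C^M$, using $\iota_{q(y')}$ at each site $y'$. Two sections differ by a single element of $G$, and $\Phi_t(X)$ is $G$-invariant, so the lift does not depend on $q$.
\end{itemize}
Weight each lift by $\chi(y)$ and sum over all pairs $(X,y)$. This gives three time-dependent Hamiltonians $H^\Theta_b$, $H^0_b$ and $H^Q_b$. Let $H_b(t)$ be the concatenation, in this order, of
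\begin{equation}\label{e:stages}
H_b^\Theta,\qquad\text{the reverse of }H_b^0,\qquad H_b^Q,\qquad\text{the reverse of }H_b^\Theta.
\end{equation}
The norms of its terms sum to $O(\lambda^d)$. Let $U_b$ be its time-ordered exponential. Apply $U_b$ to the product state $\psi_e$ on $S_b$, and let $R_b$ be the one-particle density matrix of the result. We write $R_b(y,y')$ for its blocks.

\subsubsection*{Continuity in $b$}
The set $S_b$ jumps as $b$ varies, so we embed all fibers in one Fock space. Let $\Lambda\subset\Z^d$ be a box containing all positions, and let
\[
\cK\coloneqq\ell^2(\Lambda)\otimes\C^I\otimes(\C^M\oplus\C^M).
\]
The formula $j_b(|y\rangle\otimes w)=|x(y)\rangle\otimes v(y)\otimes w$ defines an isometry of the one-particle space of $S_b$ into $\cK$. It intertwines $e$ with $1\otimes e$. Through $j_b$ we regard $H_b(t)$ as an operator on $\Lambda^*\cK$.

For fixed $X$, the weighted lift is a continuous, compactly supported function of $y$. Its sum over the fibers of the local homeomorphism $\pi$ is therefore continuous in $b$. Hence $H_b(t)$ and $U_b$ are continuous in $b$. Let $\Omega$ be the Slater determinant of $1\otimes e$. Then $\Omega_b\coloneqq U_b\Omega$ is a continuous family of unit vectors, with one-particle density matrix
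\begin{equation}\label{e:Rtilde}
\widetilde R_b=1\otimes e+j_b(R_b-e)j_b^*.
\end{equation}

\subsection{Local models}

We now omit $b$. Let $y$ be a site with $\square_y\subset C$. A \emph{local model} at $y$ is a generator $\Psi$ on $\Z^d$, with modes $\C^M\oplus\C^M$, satisfying two conditions. Its bounds in \eqref{e:norms} are independent of $\lambda$, $b$ and $y$. And in the chart at $y$, $\Psi_t(X)$ is the term of $H(t)$ supported on $X$, for every $X\subset B_{10r}(x(y))$ of diameter at most $r$. One local model is $H'$, the collection of terms of $H$ supported in $B_{10r}(y)$.

\begin{lem}\label{l:local}
Let $\gamma$ be the evolution generated by a local model at $y$. Let $A$ be an odd operator of norm at most one at a site $y'\in B_{3r}(y)$. Then $U^*AU$ and $\gamma(A)$ both differ negligibly from the same odd operator supported in $B_r(y')$, where we identify operators through the chart.
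\end{lem}

\begin{proof}
Let $\gamma'_{s,t}$ be the evolution of $H'$, and let $T$ be the total time. The operator $A_s\coloneqq\gamma'_{s,T}(A)$ is supported in $B_{10r}(y)$. By Lemma~\ref{l:LR}, it differs negligibly from an odd operator $A_s'$ supported in $B_r(y')\subset B_{4r}(y)$. Duhamel's formula gives
\begin{align*}
\|U^*AU-A_0\|&\le\int_0^T\|[H(s)-H'(s),A_s]\|\,ds,\\
\|\gamma(A)-A_0\|&\le\int_0^T\|[\Psi_s-H'(s),A_s]\|\,ds.
\end{align*}
In each integral, the terms meeting the support of $A_s$ have total norm $O(\lambda^d)$. So we may replace $A_s$ by $A'_s$ at negligible cost.

A term of $H-H'$ is even, has diameter at most $r$, and is not contained in $B_{10r}(y)$. It therefore commutes with $A'_s$. A term of $\Psi-H'$ that meets $B_{4r}(x(y))$ has diameter greater than $r$, and by \eqref{e:norms} these terms have negligible total norm. Both integrals are thus negligible, and we take the operator $A_0'$.
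\end{proof}

For each site $y$ we define a projection $D^y$ on $\ell^2(\Z^d)\otimes(\C^M\oplus\C^M)$. If $\square_y$ misses $K$, let $D^y=e$. Otherwise choose a section $q$ of $Q$ over $\square_y$. Let $\iota$ be the on-site isometry given by $\iota_q$ on $B_{10r}(x(y))$ and by $\iota_0$ elsewhere, and let
\[
D^y\coloneqq u^*\bigl(\iota P\iota^*\oplus(1-p_0)\bigr)u.
\]
The kernel of $D^y$ decays faster than any power, uniformly in $\lambda$, $b$ and $y$.

\begin{lem}\label{l:twopoint}
Up to a negligible error, $R(y,y')$ equals $D^y(x(y),x(y'))$ if $y'\in B_{3r}(y)$, and equals zero otherwise.
\end{lem}

\begin{proof}
If $\square_y\not\subset C$, then by (a) no term of $H$ meets $y$. The state is then a product between $y$ and the other sites, and the lemma holds exactly with $D^y=e$.

By this observation and Lemma~\ref{l:local}, the evolution of a fermion operator at any site differs negligibly from an odd operator supported within distance $r$ of that site. If $y'\notin B_{3r}(y)$, the two supports are disjoint. A product of odd operators with disjoint supports has expectation zero in $\psi_e$. This proves the second assertion.

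Now let $\square_y\subset C$ and $y'\in B_{3r}(y)$. By Lemma~\ref{l:local}, we may compute $R(y,y')$ in any local model at $y$.

If $\square_y$ misses $K$, use $H'$. There the terms of $H^Q$ and $H^0$ agree, so the four stages \eqref{e:stages} cancel in pairs. The evolution is the identity, and the density matrix is $e$.

Otherwise $\chi=1$ on $\square_y$, by (b). As a local model, take the untruncated generators on $\Z^d$: first $\Theta$, then the reverse of $\Phi$ transported by $\iota_0$, then $\Phi$ transported by $\iota$, and then the reverse of $\Theta$. Recall that $\Phi$ takes the empty state to $\psi_P$. After each stage the state is therefore quasi-free, with projections
\[
e\longmapsto p_0\oplus(1-p_0)\longmapsto0\oplus(1-p_0)\longmapsto\iota P\iota^*\oplus(1-p_0)\longmapsto D^y.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:framed}}

Each $D^y$ is a projection with rapidly decaying kernel. Lemma~\ref{l:twopoint} thus shows that $(R_b-R_b^2)(y,y)$ is negligible. Summing over the $O(\lambda^d)$ sites and using \eqref{e:Rtilde}, we find that
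\[
\Tr(\widetilde R_b-\widetilde R_b^2)=\Tr(R_b-R_b^2)
\]
is negligible. So Lemma~\ref{l:slater} applies to $\Omega_b$ for large $\lambda$. It gives projections $D_b$, negligibly far from $\widetilde R_b$, whose determinant line bundle is trivial.

It remains to identify the class of $D$. By \eqref{e:Rtilde} and Lemma~\ref{l:twopoint}, the kernel of $\widetilde R_b-1\otimes e$ at $(x,x')$ is, up to a negligible error,
\[
\sum_{y\in S_b,\ x(y)=x}v(y)v(y')^*\otimes(D^y-e)(x,x').
\]
Here $y'$ is the point of $B_{3r}(y)$ over $x'$, and the sum is zero if $|x-x'|>3r$. It has at most $|I|$ terms and decays rapidly in $x-x'$, uniformly.

The diameter of $\square_y$ tends to zero, so by uniform continuity the oscillations of $v$ and $\iota_q$ on $\square_y$ tend to zero uniformly. For fixed $x-x'$, the sum therefore differs by $o(1)$, uniformly, from
\[
\sum_{y\in S_b,\ x(y)=x}v(y)v(y)^*\otimes\widehat{(\delta-e)}(y;x-x').
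\]
By \eqref{e:push}, this is the kernel of $\Op_\lambda(\pi_!\delta-1\otimes e)_b$. Extend $D_b$ by $1\otimes e$ outside the box $\Lambda$. Schur's test gives
\[
\sup_b\bigl\|D_b-1\otimes e-\Op_\lambda(\pi_!\delta-1\otimes e)_b\bigr\|\longrightarrow0.
\]
For large $\lambda$ it follows that $[D]-[1\otimes e]=\ind([\pi_!\delta]-[1\otimes e])$.

By \eqref{e:class}, this class lies in $\widetilde K^0(B)$ and corresponds to $\pm f^*(\nu-\dim\nu)$ under Bott periodicity. Its first Chern class vanishes, because $\det(\operatorname{im}D)$ is trivial. Since $B$ is a connected $2$-complex, $c_1\colon\widetilde K^0(B)\to H^2(B;\Z)$ is an isomorphism. \qed

\section{From framed bordism to $K$-theory}\label{s:stable}

We now work with spectra, and we write a based space for its suspension spectrum.

\subsection{The framed invariant with a line bundle}

Let $F$ be the fiber of $\KU\to\KU_\Q$. It is a $\KU$-module with $\pi_{d+1}F=\Q/\Z$. If $X$ is rationally acyclic, every map $w\colon X\to\KU$ has a unique lift $\hat w\colon X\to F$, up to homotopy. We write
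\[
e_w\colon\pi_{d+1}X\longrightarrow\Q/\Z
\]
for the induced homomorphism. It is natural in $X$ and additive in $w$.

For finite $G$, each element of $\pi_{d+1}(BG)$ is torsion, so it extends over a Moore spectrum $S^d\wedge B$. That spectrum is also rationally acyclic. Theorem~\ref{t:framed} therefore implies that
\begin{equation}\label{e:evanish}
e_{\nu-\dim\nu}=0\quad\text{on }\pi_{d+1}(BG)\qquad\text{whenever $\psi_P$ is $G$-trivial.}
\end{equation}

We also write $L\colon\CP^\infty_+\to\KU$ for the class of the universal line bundle.

\begin{prop}\label{p:line}
Let $P$ have symmetry $\U_1\times\Gamma$, let $V=V(P)$, and suppose $\psi_P$ is trivial. Then $\dim V=0$, and $e_{V\cdot L}$ vanishes on $\pi_{d+1}(B\Gamma\wedge\CP^\infty_+)$.
\end{prop}

\begin{proof}
Let $\mu_N\subset\U_1$ be the $N$th roots of unity, and let $\mu_\infty$ be their union. The map $B\mu_\infty\to\CP^\infty$ has fiber $K(\Q,1)$, so it is a mod $p$ homology equivalence for every $p$. Also, $B\mu_\infty$ is rationally acyclic. Hence there is a cofiber sequence of spectra
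\begin{equation}\label{e:cofiber}
B\mu_\infty\longrightarrow\CP^\infty\longrightarrow\CP^\infty_\Q.
\end{equation}
The class $L-1$ maps it to the sequence $F\to\KU\to\KU_\Q$. On $\pi_{d+2}$ of the last terms it induces an isomorphism $\Q\to\Q$, since $\operatorname{ch}L$ is nonzero in every even degree. So $e_{L-1}\colon\pi_{d+1}(B\mu_\infty)\to\Q/\Z$ is onto.

The state $\psi_P$ is trivial for every finite subgroup of $\U_1\times\Gamma$. Applying \eqref{e:evanish} to each $\mu_N$ gives $(\dim V)\,e_{L-1}=0$. Thus $\dim V=0$.

Next apply \eqref{e:evanish} to $\Gamma\times\mu_N$. The class $V\otimes L$ is pulled back along $B(\Gamma\times\mu_N)\to B\Gamma\wedge B\mu_{N+}$, and this map has a stable section. So $e_{V\cdot L}$ vanishes on $\pi_{d+1}(B\Gamma\wedge B\mu_{N+})$ for all $N$, and hence on $\pi_{d+1}(B\Gamma\wedge B\mu_{\infty+})$. Finally $B\Gamma\wedge\CP^\infty_\Q\simeq0$, so \eqref{e:cofiber} gives $B\Gamma\wedge B\mu_{\infty+}\simeq B\Gamma\wedge\CP^\infty_+$.
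\end{proof}

\subsection{Lifting $K$-theory classes to line bundles}

\begin{thm}[Segal \cite{SegCP}, Becker \cite{Bec}]\label{t:segal}
The infinite loop map $\Omega^\infty\Sigma^\infty\CP^\infty\to BU$ defined by $L-1$ has a section up to homotopy.
\end{thm}

Consequently, every map from the suspension spectrum of a connected based space to $\KU$ lifts through $L-1\colon\CP^\infty\to\KU$. It then also lifts through $L\colon\CP^\infty_+\to\KU$. We need the same conclusion for spectra that do not desuspend.

\begin{prop}\label{p:lift}
Let $Z$ be a finite spectrum with cells in dimensions $c,\dots,n$, and let $p$ be a prime. Suppose that either
\begin{enumerate}
\item $c\ge1$ and $n\le pc$, or
\item $c\ge0$ and $n\le2p-4$.
\end{enumerate}
Then every map $Z\to\KU_{(p)}$ lifts through $L\colon(\CP^\infty_+)_{(p)}\to\KU_{(p)}$.
\end{prop}

\begin{proof}
(1) Since $Z$ is finite, we may multiply by an integer prime to $p$ and assume the map comes from a map $Z\to\KU$. The space $\Omega^\infty Z$ is connected. By Theorem~\ref{t:segal}, it suffices to show that the counit $\Sigma^\infty\Omega^\infty Z\to Z$ has a $p$-local section.

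We use the Goodwillie tower $P_k$ of $\Sigma^\infty\Omega^\infty$ \cite{Aro,AK}. Its first stage is the counit, its $k$th layer is $(Z^{\wedge k})_{h\Sigma_k}$, and it converges because $c\ge1$. The $k$th layer is $(kc-1)$-connected. So the fiber $J$ of $\Sigma^\infty\Omega^\infty Z\to P_{p-1}Z$ is $(pc-1)$-connected.

Localize the tower at $p$. By \cite[Proposition 1.9]{Kuh}, $P_kZ\to P_{k-1}Z$ is a pullback of the map from the homotopy fixed points of $\Sigma_k$ on $Z^{\wedge k}_{(p)}$ to the Tate spectrum. For $k<p$ the Tate spectrum is zero, so $P_kZ\to P_{k-1}Z$ has a section. Composing these sections gives a section of $P_{p-1}Z\to Z$. The obstruction to lifting it to $\Sigma^\infty\Omega^\infty Z$ lies in $[Z,\Sigma J_{(p)}]$. This group vanishes, because $\Sigma J$ is $pc$-connected and $n\le pc$.

(2) Since $Z$ is connective, the map lifts to $\ku_{(p)}$. The $p$-local stable stems vanish in degrees $1,\dots,2p-4$. So for $0\le i\le2p-4$, the group $\pi_i(\CP^\infty_+)_{(p)}$ is $\Z_{(p)}$ for even $i$ and zero for odd $i$. The map $L\colon\CP^\infty_+\to\ku$ is onto on $\pi_0$, and by Theorem~\ref{t:segal} it is onto on all positive homotopy groups. It is therefore $p$-locally $(2p-3)$-connected, and the map from $Z$ lifts through it.
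\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{l:diff}, $V$ is the strong index of an insulator with trivial ground state. So Proposition~\ref{p:line} applies, and $\dim V=0$.

Fix $p$ and put $m=m_p(d)$. Give $B\Gamma$ a cell structure with one vertex and finite skeleta, and let $Y=B\Gamma^{(m-1)}$. Let $Z=S^{d+1}\wedge DY$, where $DY$ is the Spanier--Whitehead dual. The cells of $Z$ lie in dimensions $d+2-m,\dots,d$. If $p<d/2+2$, then $d+2-m=\lceil d/p\rceil$, and case (1) of Proposition~\ref{p:lift} applies. If $p\ge d/2+2$, then case (2) applies. By duality,
\begin{equation}\label{e:onto}
1\wedge L\colon\pi_{d+1}(Y\wedge\CP^\infty_+)_{(p)}\longrightarrow\widetilde K_{d+1}(Y)_{(p)}
\end{equation}
is onto.

The spectrum $F$ is the sum of its primary parts $F_p$. Let $\hat V_p$ be the $p$-primary component of the restriction of $\hat V\colon B\Gamma\to F$ to $B\Gamma^{(m)}$. Since $\Z/p^\infty$ is injective, the module pairing gives an isomorphism
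\[
[Y,F_p]\cong\Hom\bigl(\widetilde K_{d+1}(Y)_{(p)},\Z/p^\infty\bigr).
\]
By uniqueness of lifts to $F$, the lift of $V\cdot L$ is $\hat V\cdot L$. Hence the composite of \eqref{e:onto} with the homomorphism defined by $\hat V_p|_Y$ is the $p$-primary part of $e_{V\cdot L}$, restricted to $Y$. This is zero by Proposition~\ref{p:line}. As \eqref{e:onto} is onto, $\hat V_p|_Y=0$.

So $\hat V_p$ is pulled back from $B\Gamma^{(m)}/Y$, which is a finite wedge of spheres. On such a wedge, $[-,F_p]\to[-,\KU]$ maps a torsion group to a torsion-free group, and so is zero. The image of $\hat V_p$ in $K^0(B\Gamma^{(m)})$ therefore vanishes. This image is the $p$-primary part of the torsion class $V$.
\end{proof}

\begin{proof}[Proof of Corollary B]
By Example~\ref{x:Aprime}, $N$ copies have strong index $N(1-\sigma)$. Any two invariant product states are equivalent for finite subgroups, and we only used triviality, so Theorem~A applies with $V=N(1-\sigma)$. It shows that $V$ vanishes $2$-locally on $\RP^m$, where $m=m_2(d)=d/2+2$. The class $1-\sigma$ generates $\widetilde K^0(\RP^m)\cong\Z/2^{\lfloor m/2\rfloor}$ \cite[Theorem 7.3]{Ada}, and $\lfloor m/2\rfloor=\lfloor d/4\rfloor+1$.
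\end{proof}

\begin{proof}[Proof of Corollary C]
(1) We have $\dim V=0$. So the restriction of $V$ to $B\Gamma^{(d+2)}$ is torsion, and every prime factor of its order divides $|\Gamma|$. By Theorem~A, no prime $p\ge d/2+2$ divides that order. Now apply Lemma~\ref{l:f2i} to multiples of $V$.

(2) Suppose two such insulators in dimension $d'$ were equivalent. For every prime $p$ we have $m_p(d')\ge d'/2+2\ge d+2$. Theorem~A then shows that $V$ vanishes on $B\Gamma^{(d+2)}$. By Lemma~\ref{l:f2i}, $\FI_d(V)=0$.
\end{proof}

\begin{exm}[Spirals at odd primes]
Let $\Gamma=\Z/p$, and let $V=1-\chi$ for a nontrivial character $\chi$. On the $2k$-skeleton of $B\Z/p$, this class has order $p^{\lceil k/(p-1)\rceil}$ \cite{Kam}. If $N$ copies of such an insulator are trivial, then
\[
p^{\lceil k/(p-1)\rceil}\ \text{ divides }\ N,\qquad\text{where }k=\lfloor m_p(d)/2\rfloor.
\]
As $d\to\infty$ the exponent grows like $d/2p$. Using the full $(d+2)$-skeleton would give $d/(2p-2)$.
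\end{exm}

\begin{rem}[What remains]
The loss at small primes occurs in Proposition~\ref{p:lift}, where curved manifolds are replaced by framed manifolds with line bundles. A version of Theorem~\ref{t:framed} for spin$^c$ manifolds would give the order predicted in \cite{QKS,DKS}. It would require a coherent way to rotate an interacting evolution, and we do not know how to construct one.
\end{rem}

\begin{thebibliography}{DKS26}

\bibitem[Ada62]{Ada} J. F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962), 603--632.

\bibitem[AK02]{AK} S. T. Ahearn and N. J. Kuhn, \emph{Product and other fine structure in polynomial resolutions of mapping spaces}, Algebr. Geom. Topol. 2 (2002), 591--647.

\bibitem[Aro99]{Aro} G. Arone, \emph{A generalization of Snaith-type filtration}, Trans. Amer. Math. Soc. 351 (1999), 1123--1150.

\bibitem[Bec74]{Bec} J. C. Becker, \emph{Characteristic classes and $K$-theory}, Lecture Notes in Math. 428, Springer, 1974, 132--143.

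\bibitem[BO21]{BO} C. Bourne and Y. Ogata, \emph{The classification of symmetry protected topological phases of one-dimensional fermion systems}, Forum Math. Sigma 9 (2021), e25.

\bibitem[BTW25]{BTW} L. Becker, S. Teufel, and M. Wesle, \emph{Automorphic equivalence within gapped phases of infinitely extended fermion systems}, arXiv:2507.13321.

\bibitem[CH90]{CH} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris 311 (1990), 101--106.

\bibitem[DKS26]{DKS} A. Debray, C. Krulewski, and L. Stehouwer, \emph{Unraveling the Bott spiral}, arXiv:2605.00316.

\bibitem[FH21]{FH} D. S. Freed and M. J. Hopkins, \emph{Reflection positivity and invertible topological phases}, Geom. Topol. 25 (2021), 1165--1330.

\bibitem[FK10]{FK} L. Fidkowski and A. Kitaev, \emph{Effects of interactions on the topological classification of free fermion systems}, Phys. Rev. B 81 (2010), 134509.

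\bibitem[Has13]{Has} M. B. Hastings, \emph{Classifying quantum phases with the Kirby torus trick}, Phys. Rev. B 88 (2013), 165114.

\bibitem[JST26]{JST} C. Jones, N. Sopenko, and R. Thorngren, \emph{Quantum cellular automata and invertible phases of matter}, arXiv:2608.26456.

\bibitem[Kam66]{Kam} T. Kambe, \emph{The structure of $K_\Lambda$-rings of the lens space and their applications}, J. Math. Soc. Japan 18 (1966), 135--146.

\bibitem[Kir69]{Kir} R. C. Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann. of Math. 89 (1969), 575--582.

\bibitem[Kit09]{Kit} A. Kitaev, \emph{Periodic table for topological insulators and superconductors}, AIP Conf. Proc. 1134 (2009), 22--30.

\bibitem[KS22]{KS} A. Kapustin and N. Sopenko, \emph{Local Noether theorem for quantum lattice systems and topological invariants of gapped states}, J. Math. Phys. 63 (2022), 091903.

\bibitem[Kub25]{Kub} Y. Kubota, \emph{Stable homotopy theory of invertible gapped quantum spin systems I: Kitaev's $\Omega$-spectrum}, arXiv:2503.12618.

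\bibitem[Kuh04]{Kuh} N. J. Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. 157 (2004), 345--370.

\bibitem[May72]{May} J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[Oga22]{Oga} Y. Ogata, \emph{An invariant of symmetry protected topological phases with on-site finite group symmetry for two-dimensional fermion systems}, Comm. Math. Phys. 395 (2022), 405--457.

\bibitem[QKS16]{QKS} R. Queiroz, E. Khalaf, and A. Stern, \emph{Dimensional hierarchy of fermionic interacting topological phases}, Phys. Rev. Lett. 117 (2016), 206405.

\bibitem[Seg73a]{SegConf} G. Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973), 213--221.

\bibitem[Seg73b]{SegCP} G. Segal, \emph{The stable homotopy of complex projective space}, Quart. J. Math. Oxford 24 (1973), 1--5.

\bibitem[Seg74]{SegCat} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

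\bibitem[Sop24]{Sop} N. Sopenko, \emph{An index for invertible phases of two-dimensional quantum spin systems}, arXiv:2410.02059.

\bibitem[Yam21]{Yam} M. Yamashita, \emph{A lattice version of the Atiyah--Singer index theorem}, Comm. Math. Phys. 385 (2021), 495--520.

\end{thebibliography}

\end{document}
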